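\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\cc{{\mathcal C}}
\def\pp{{\mathcal P}}
\def\eps{\varepsilon}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\scal}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{algthm}{Algebraic Theorem}
\newtheorem*{cwthm}{Finite Cram\'er-Wold Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title[A finite Cram\'er-Wold theorem on manifolds]
{Heisenberg Uniqueness Pairs and a finite Cram\'er-Wold theorem on manifolds}
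\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a compact $k$-dimensional $\mathcal C^2$ submanifold of $\mathbb R^n$, $1\le k<n$. We prove that there is a finite union $\Lambda$ of $k$-dimensional subspaces such that no non-zero finite measure on $\Gamma$ has a Fourier transform vanishing on $\Lambda$. Thus finitely many marginals determine every measure on $\Gamma$. Nothing is assumed about the convexity, curvature or topology of $\Gamma$, and the measures may be singular. For curves and hypersurfaces, the subspaces can be drawn independently at random. We also treat unbounded algebraic hypersurfaces of any degree $d$ whose principal part has no repeated factor: $d(d+1)$ hyperplanes suffice. Previous results covered quadrics, convex sets and special families of curves.
\end{abstract}

\subjclass{42B10; 60E10; 37E10; 41A30}
\keywords{Heisenberg pairs; Cram\'er-Wold Theorem; ridge functions; unique continuation}

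\maketitle

\section{Introduction}

The purpose of this paper is to show that a measure carried by a known compact smooth curve or manifold can always be recovered from finitely many of its projections.

For a finite complex Borel measure $\mu$ on $\R^n$, write
$$
\widehat\mu(\xi)=\int_{\R^n}e^{-i\scal{x,\xi}}\dd\mu(x).
$$

\begin{definition}
Let $\Gamma\subset\R^n$ be closed and $\Lambda\subset\R^n$. We call $(\Gamma,\Lambda)$ a \emph{strong Heisenberg Uniqueness Pair} (strong HUP) if $\mu=0$ is the only finite measure supported in $\Gamma$ with $\widehat\mu=0$ on $\Lambda$.
\end{definition}

Hedenmalm and Montes-Rodr\'iguez \cite{HMR} introduced Heisenberg Uniqueness Pairs for measures that are absolutely continuous on a plane curve. The strong version was proposed by Jaming and Kellay \cite{JK}. We are concerned with finite unions $\Lambda$ of linear subspaces.

Lev \cite{Le} and Sj\"olin \cite{Sj1,Sj2} settled the case of two lines and a circle or a parabola. Jaming and Kellay observed that, when the projections are at most two-to-one on $\Gamma$, each line gives an involution of $\Gamma$ that changes the sign of $\mu$. The dynamics of two such involutions let them treat, for absolutely continuous measures, several classes of graphs and of convex curves. Gr\"ochenig and Jaming \cite{GJ} extended the method to all finite measures on a quadric of $\R^n$, with two generic hyperplanes. Further examples are in \cite{Ba,FGJ,GS,RW}. These results rely on convexity or on the particular equation of $\Gamma$. For a general curve a projection has many sheets, and the involutions no longer exist. To our knowledge, it was not known whether every smooth closed plane curve forms a HUP with some finite set of lines.

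We answer this question in every dimension and codimension. Call a finite family of vectors \emph{generic} if all their coordinates, taken together, are algebraically independent over $\Q$. Almost every family is generic.

\begin{main}
Let $1\le k<n$ and let $\Gamma$ be a compact subset of an embedded $k$-dimensional $\cc^2$ submanifold of $\R^n$.
\begin{enumerate}
\item\label{m1} There is $\eps>0$ with the following property. Let $\Xi$ be a finite generic $\eps$-dense subset of the unit ball, and let $\Lambda$ be the union of the subspaces spanned by $k$ vectors of $\Xi$. Then $(\Gamma,\Lambda)$ is a strong HUP.
\item\label{m2} If $k=n-1$, then for almost every sequence $H_1,H_2,\dots$ of independent uniformly distributed linear hyperplanes, there is $N$ such that $(\Gamma,H_1\cup\dots\cup H_N)$ is a strong HUP.
\end{enumerate}
\end{main}

In general the dimension of the subspaces cannot be lowered, their number must depend on $\Gamma$, and an arithmetic condition is needed. The theorem is false for rectifiable arcs. Examples are given in Section \ref{sec:sharp}.

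The proof does not follow the dynamics on the whole of $\Gamma$. We take a limit of supports of hypothetical counterexamples and work near an exposed point of that limit. There the relevant projections are either injective or folds, so that local involutions exist. The key Lemma \ref{lem:key} shows that $2n+1$ generic folds cannot all change the sign of a measure. It uses ergodicity when the resulting translations are incommensurable, and an algebraic elimination when they are not.

\medskip

Our second result concerns partial differential equations, which were the motivation of \cite{HMR}. If $P$ is a real polynomial, a finite measure $\mu$ is supported in $\{P=0\}$ exactly when $P(i\partial)\widehat\mu=0$. This set may be singular and unbounded, and $\widehat\mu$ may be merely continuous.

\begin{algthm}
Let $P$ be a real polynomial of degree $d\ge1$ on $\R^n$, $n\ge2$, whose homogeneous part $P_d$ of degree $d$ has no repeated factor. There is a union $\Lambda$ of at most $d(d+1)$ linear hyperplanes, depending only on $P_d$, such that $(\{P=0\},\Lambda)$ is a strong HUP. In other words, a solution $F=\widehat\mu$ of $P(i\partial)F=0$ that vanishes on $\Lambda$ is zero.
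\end{algthm}

The planar result is more precise: if $F$ vanishes on almost any $d+1$ rays of a sector bounded by characteristic lines, it vanishes in that sector (Theorem \ref{th:sector}). It need not vanish elsewhere. So, unlike in the quadratic case \cite{GJ}, ``almost every $N$ lines'' is false for every $N$ on some cubics (Section \ref{sec:cubic}).

\medskip

We turn to projections. Let $\pi_V$ be the orthogonal projection onto a subspace $V$. Then $\widehat\mu=0$ on $V$ if and only if $(\pi_V)_*\mu=0$. A probability measure is determined by all its one-dimensional marginals \cite{CW}, but in general not by finitely many \cite{Re,BMR}.

\begin{cwthm}
Let $\Gamma$ and $\Lambda=V_1\cup\dots\cup V_N$ be given by either theorem above.
\begin{enumerate}
\item A finite measure on $\Gamma$ is determined by its projections onto $V_1,\dots,V_N$.
\item Probability measures $\mu_m$ on $\Gamma$ converge weakly to a probability measure $\mu$ on $\Gamma$ if and only if $(\pi_{V_j})_*\mu_m\to(\pi_{V_j})_*\mu$ weakly for each $j$.
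\item If $\Gamma$ is compact, the sums $\sum_{j=1}^Ng_j(\pi_{V_j}x)$, with $g_j$ continuous, are dense in $\cc(\Gamma)$.
\end{enumerate}
\end{cwthm}

Indeed, (i) is a restatement and (iii) follows by Hahn--Banach. In (ii), convergence of the projections makes the sequence tight, since either $\Gamma$ is compact or the $V_j$ span $\R^n$; then (i) identifies its limit points. Part (ii) gives, for probability measures, the strong Cram\'er-Wold pairs asked about in \cite{JK}. Part (iii) says that ridge functions with finitely many fixed directions approximate every continuous function on a compact smooth curve. See \cite{MO,Pi} for the density problem for such sums.

We do not obtain an effective value of $\eps$. We also leave open the case of $\cc^1$ manifolds, of independent random subspaces when $1<k<n-1$, and of principal parts with repeated factors.

\medskip

Section \ref{sec:tech} contains the technical lemmas. Section \ref{sec:exposed} proves part (\ref{m1}) of the Main Theorem and discusses its hypotheses, and Section \ref{sec:random} proves part (\ref{m2}). The Algebraic Theorem is proved in Section \ref{sec:alg}.

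\section{Technical Lemmas}\label{sec:tech}

\subsection{Notation and first reductions}

We write $\N=\{0,1,2,\dots\}$. The condition $(\pi_V)_*\mu=0$ passes to real and imaginary parts, so all measures will be real. The following facts are standard; compare \cite{JK,GJ}.

\begin{lemma}\label{lem:basic}
Let $\mu$ be a finite measure with $(\pi_V)_*\mu=0$.
\begin{enumerate}
\item If $\xi\in V$, the restriction of $\mu$ to a half-space $\{\scal{\xi,x}>c\}$ also has zero projection onto $V$.
\item Let $W\subset V$, and disintegrate $\mu=\int\mu_y\dd\lambda(y)$, where $\lambda=(\pi_W)_*|\mu|$ and $\mu_y$ is carried by $\supp\mu\cap\pi_W^{-1}(y)$. Then $(\pi_V)_*\mu_y=0$ for $\lambda$-almost every $y$.
\item Let $\mu$ be carried by a $\sigma$-compact set $A$, and let $\sigma$ be a continuous involution of $A$ whose orbits are the fibres of $\pi_V|_A$. Then $\sigma_*\mu=-\mu$. In particular $|\mu|$ gives no mass to the fixed points of $\sigma$, and $\mu=0$ if $\pi_V$ is injective on $A$.
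\end{enumerate}
\end{lemma}

\begin{proof}
Every bounded Borel function of $\pi_Vx$ has integral zero. For (i), the indicator of the half-space is such a function. For (ii), use $g(\pi_Wx)h(\pi_Vx)$, with $g$ arbitrary and $h$ in a countable dense subset of $\cc_0(V)$. For (iii), use $g+g\circ\sigma$, with $g$ bounded and continuous on $A$.
\end{proof}

\subsection{An elimination lemma}

Let $\tau$ denote the shift on sequences, $(\tau Z)_l=Z_{l+1}$.

\begin{lemma}\label{lem:elim}
Let $\xi_1,\dots,\xi_{2n+1}\in\R^n$ be generic. Let $0\le m_1\le\dots\le m_{2n+1}=D$ be integers, no value being taken more than $n$ times. Suppose that vectors $Z_l,Z_l^*\in\R^n$ satisfy
\begin{equation}\label{eq:rec}
\scal{\xi_j,Z_{l+m_j}}=\scal{\xi_j,Z_l^*},\qquad 1\le j\le 2n+1,\quad 0\le l\le(3n+1)D.
\end{equation}
Then there is a non-zero polynomial $K$ with non-negative coefficients and degree at most $nD$ such that $\bigl(K(\tau)(\tau-1)Z\bigr)_l=0$ for $0\le l\le D$.
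\end{lemma}

\begin{proof}
Put $e_m(z)=(z^m-1)/(z-1)$. Let $A(z)$ be the $(2n+1)\times2n$ matrix with rows $(\xi_j,e_{m_j}(z)\xi_j)$, and let $Y_l=(Z_l-Z_l^*,Z_{l+1}-Z_l)$. Then \eqref{eq:rec} reads $(A(\tau)Y)_l=0$.

Let $\Delta_j$ be the minor obtained by deleting row $j$. By genericity we may regard the coordinates of the $\xi_j$ as indeterminates, so that $\Delta_j\in\Q[\xi,z]$. In $\Delta_{2n+1}$, replace both $\xi_j$ and $\xi_{j+n}$ by the $j$-th vector of the canonical basis, for $1\le j\le n$. Up to sign, we obtain
$$
K(z)=\prod_{j=1}^n\bigl(e_{m_{j+n}}(z)-e_{m_j}(z)\bigr).
$$
Since $m_{j+n}>m_j$, this polynomial is non-zero and has non-negative coefficients. The same substitution in any $2n$ rows shows that no $\Delta_j$ is zero.

Let $G$ be the greatest common divisor of the $\Delta_j$ in $\Q[\xi,z]$. It divides $\Delta_j$, which does not involve $\xi_j$, so $G$ does not involve $\xi_j$. As this holds for every $j$, we have $G\in\Q[z]$. Thus $G$ is unaffected by the substitution, and it divides $K$.

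By Gauss's lemma, $G$ is also the greatest common divisor in $\Q(\xi)[z]\subset\R[z]$. Hence $K=\sum_jB_j\Delta_j$ with $B_j\in\R[z]$. All minors of $A$ have degree at most $nD$ in $z$. Reducing $B_2,\dots,B_{2n+1}$ modulo $\Delta_1$, we may assume that $\deg B_j\le2nD$ for all $j$. Cramer's rule now gives a polynomial matrix $Q$ of degree at most $3nD$ with $QA=K\,\mathrm{Id}$. Therefore $(K(\tau)Y)_l=0$ for $0\le l\le D$. The last $n$ coordinates give the result.
\end{proof}

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
Let $I$ be an open interval and $\gamma:I\to\R^n$ a continuous map such that $\scal{e,\gamma}$ is strictly increasing for some $e\in\R^n$. Let $\xi_1,\dots,\xi_{2n+1}$ be generic, and let $\nu$ be a finite real measure on $I$. Assume that, for each $j$, there is a decreasing involution $\sigma_j$ of an open interval $I_j\subset I$ such that
$$
\scal{\xi_j,\gamma\circ\sigma_j}=\scal{\xi_j,\gamma}\quad\text{and}\quad(\sigma_j)_*\nu=-\nu\qquad\text{on }I_j.
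$$
If all compositions of at most $6n+5$ of the $\sigma_j$ are defined on an interval $I_0$, then $|\nu|(I_0)=0$.
\end{lemma}

\begin{proof}
Assume that $|\nu|(I_0)>0$.

\smallskip
\noindent{\bf Step 1: straightening the involutions.}
Let $q:(0,|\nu|(I))\to I$ be a non-decreasing map that sends Lebesgue measure to $|\nu|$. Put
$$
Z=\gamma\circ q,\qquad u=\frac{\mathrm d\nu}{\mathrm d|\nu|}\circ q\in\{-1,1\},\qquad J_j=q^{-1}(I_j),\qquad J=\bigcap_{j\ge1}J_j .
$$
Let $R_j(h)=c_j-h$ be the reflection about the midpoint of the interval $J_j$, $j\geq1$. Since $\sigma_j$ preserves $|\nu|$, the maps $q$ and $\sigma_j\circ q\circ R_j$ are non-decreasing on $J_j$ and have the same distribution. They are thus equal almost everywhere. So, almost everywhere on $J_j$,
\begin{equation}\label{eq:sym}
q\circ R_j=\sigma_j\circ q,\qquad u\circ R_j=-u,\qquad\scal{\xi_j,Z\circ R_j}=\scal{\xi_j,Z}.
\end{equation}
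The group generated by the $R_j$ is countable. Hence, for almost every $h_0\in J_0$, these identities hold along the whole orbit of $h_0$, wherever they apply. For such an $h_0$, the images of $h_0$ by words of length at most $6n+4$ in the $R_j$ lie in $J$. In particular $J$ contains almost all of $J_0\cup R_1(J_0)$, so $u$ is not almost everywhere constant on $J$. We fix such an $h_0$.

No $n$ of the $c_j$ are equal. Otherwise, since any $n$ of the $\xi_j$ form a basis, \eqref{eq:sym} would give $Z(R_jh_0)=Z(h_0)$ for these $j$. Then $q$, and so $u$, would take the same value at $h_0$ and at $R_jh_0$, contradicting \eqref{eq:sym}.

Order the indices so that $c_1\le\dots\le c_{2n+1}$. Put $b_j=c_j-c_1$ and $b=b_{2n+1}>0$. As $R_jR_1$ is the translation by $b_j$, we have
$$
[h_0,h_0+(3n+2)b]\subset J.
$$
Moreover $R_j(h+b_j)=R_1h$. So for almost every $h$, and for $h$ in the orbit of $h_0$,
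\begin{equation}\label{eq:per}
u(h+b_j)=u(h),\qquad\scal{\xi_j,Z(h+b_j)}=\scal{\xi_j,Z(R_1h)}
\end{equation}
whenever $h$ and $h+b_j$ are in $J$. In particular $u$ is $b$-periodic on $J$. It follows that
\begin{equation}\label{eq:nonconst}
u\text{ is not a.e. constant on any subinterval of $J$ of length }b.
\end{equation}

\smallskip
\noindent{\bf Step 2: incommensurable translations.}
The restriction of $u$ to $[h_0,h_0+b)$ defines a function on $\R/b\Z$. By \eqref{eq:per} it is invariant under the rotations by $b_j$. If some $b_j/b$ were irrational, this function would be constant by ergodicity, contradicting \eqref{eq:nonconst}.

\smallskip
\noindent{\bf Step 3: commensurable translations.}
The $b_j$ therefore generate a group $g\Z$ with $g>0$. Write $b_j=m_jg$ and $b=Dg$. By \eqref{eq:per}, Lemma \ref{lem:elim} applies to $Z_l=Z(h_0+lg)$ and $Z_l^*=Z(R_1(h_0+lg))$. Write $K=\sum_aK_az^a$ and take the scalar product with $e$:
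$$
\sum_aK_a\scal{e,Z_{l+a+1}-Z_{l+a}}=0,\qquad 0\le l\le D.
$$
All terms are non-negative, so they all vanish. If $K_a>0$, then $q$ is constant on $[h_0+ag,h_0+ag+b]\subset J$. So is $u$, which contradicts \eqref{eq:nonconst}.
\end{proof}

The use of two periods in Step 2 is in the spirit of Fine and Wilf \cite{FW}. The idea that transcendental directions rule out closed configurations on a convex curve goes back to the work of Gardner and McMullen on X-rays \cite{GM}, where the argument is global.

\section{Heisenberg Uniqueness Pairs from exposed points}\label{sec:exposed}

In this section and the next, $M$ is the submanifold that contains $\Gamma$.

\subsection{Localization}

\begin{lemma}\label{lem:loc}
Let $S_N\subset\Gamma$ be non-empty compact sets. After passing to a subsequence, there are $p\in\Gamma$ and a unit vector $\xi$ with the following properties, where
$$
H(\xi',\eta)=\{x\in\R^n:\scal{\xi',x-p}>-\eta\}.
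$$
\begin{enumerate}
\item Every neighborhood of $p$ meets $S_N$ for all large $N$.
\item Let $U$ be a neighborhood of $p$ in $M$. If $\eta>0$ is small and $N$ is large, then $S_N\cap H(\xi',\eta)\subset U$ whenever $|\xi'-\xi|<\eta$.
\item The function $\scal{\xi,\cdot}$ on $M$ has at $p$ either a regular point or a non-degenerate local maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S_N\to S\ne\emptyset$ in the Hausdorff metric. Say that $\xi$ \emph{exposes} $p$ if $p$ is the only maximum point of $\scal{\xi,\cdot}$ on $S$. In that case (i) and (ii) hold by compactness. Almost every vector exposes a point, because the support function of $S$ is differentiable almost everywhere.

If some vector exposes a point at which it is not normal to $M$, we are done. So assume that each exposing vector is normal to $M$ at the point it exposes. Fix $o\notin S$, let $p\in S$ be farthest from $o$, and put $\xi=p-o$. Then
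$$
2\scal{\xi,x-p}\le-|x-p|^2\qquad(x\in S),
$$
so $\xi$ exposes $p$. Let $Q$ be the Hessian of $\scal{\xi,\cdot}|_M$ at the critical point $p$, seen as a symmetric operator on $T_pM$.

Given $e\in T_pM$, choose for small $s>0$ a vector $\xi_s=\xi+se+o(s)$ that exposes a point $p_s$. Then
$$
0\le\scal{\xi_s,p_s-p}\le-\tfrac12|p_s-p|^2+\scal{\xi_s-\xi,p_s-p}.
$$
Thus $|p_s-p|=O(s)$. Along a sequence $s\to0$, $(p_s-p)/s$ tends to some $v\in T_pM$ with $\scal{e,v}\ge0$. Expanding the relation $\xi_s\perp T_{p_s}M$ to first order in a chart gives $e+Qv=0$. As $e$ is arbitrary, $Q$ is invertible and $\scal{e,Q^{-1}e}\le0$ for all $e$. So $Q$ is negative definite. It remains to normalize $\xi$.
\end{proof}

\subsection{Proof of part (\ref{m1}) of the Main Theorem}

Suppose that no $\eps$ works. For each $N$ there are then a generic $1/N$-dense subset $\Xi_N$ of the unit ball and a measure $\mu_N\ne0$ on $\Gamma$ whose projections onto the subspaces spanned by $k$ vectors of $\Xi_N$ all vanish. Apply Lemma \ref{lem:loc} to $S_N=\supp\mu_N$. We show that, for large $N$, $\mu_N$ vanishes in a fixed neighborhood of $p$. This contradicts Lemma \ref{lem:loc}(i).

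\smallskip
\noindent{\bf First case: $p$ is a regular point.}
Choose unit vectors $\zeta_1,\dots,\zeta_{k-1}$ which, together with $\xi$, restrict to a basis of linear forms on $T_pM$. There is a neighborhood $U$ of $p$ in $M$ such that $\pi_V$ is injective on $U$ whenever $V$ is spanned by vectors $\zeta_1',\dots,\zeta_{k-1}',\xi'$ close enough to these. Take $\eta$ as in Lemma \ref{lem:loc}(ii). For large $N$ we can choose these vectors in $\Xi_N$, with $|\xi'-\xi|<\eta$. The restriction of $\mu_N$ to $H(\xi',\eta)$ is carried by $U$ and has zero projection onto $V$. It is therefore zero, and $H(\xi',\eta)$ contains the ball $B(p,\eta)$.

\smallskip
\noindent{\bf Second case: $p$ is a non-degenerate local maximum.}
Let $\zeta_1,\dots,\zeta_{k-1},e$ be an orthonormal basis of $T_pM$. For small $r$, the scalar products of $x-p$ with these vectors identify a neighborhood $U$ of $p$ in $M$ with $(-r,r)^k$. Let $a=(\zeta',y)\in(\R^n)^{k-1}\times\R^{k-1}$ be close to $a_0=(\zeta,0)$. By the implicit function theorem, the slice
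$$
\{x\in U:\scal{\zeta_j',x-p}=y_j,\ 1\le j<k\}
$$
is an arc $\gamma_a(s)$, parametrized by $s=\scal{e,x-p}\in(-r,r)$. Moreover $\gamma_a\to\gamma_{a_0}$ in $\cc^2([-r,r])$ as $a\to a_0$. If $k=1$ there is no parameter $a$, and the arc is $U$ itself. Put
$$
f_{a,\xi'}(s)=\scal{\xi',\gamma_a(s)-p}.
$$
The function $f_{a_0,\xi}$ vanishes to second order at $0$. If $r$ is small, its second derivative is at most $-2\kappa<0$ on $[-r,r]$. Fix $\eta<\kappa r^2$ as in Lemma \ref{lem:loc}(ii).

For $(a,\xi')$ near $(a_0,\xi)$, the function $f_{a,\xi'}$ is strictly concave and $f_{a,\xi'}(\pm r)<-\eta<f_{a,\xi'}(0)$. So $\{f_{a,\xi'}>-\eta\}$ is an interval. It carries a decreasing involution $\sigma_{a,\xi'}$ whose orbits are the level sets of $f_{a,\xi'}$. Since $0$ is the only zero of $f_{a_0,\xi}$, we have
$$
\sigma_{a,\xi'}(s)\to0\qquad\text{as }(a,\xi',s)\to(a_0,\xi,0).
$$
Hence there is $\delta\in(0,\eta)$ such that every composition of at most $6n+5$ of these involutions is defined on $(-\delta,\delta)$, provided that all parameters satisfy $|\zeta_j'-\zeta_j|<\delta$, $|y_j|<\delta$ and $|\xi'-\xi|<\delta$.

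For large $N$, choose distinct vectors of $\Xi_N$ as follows: $\zeta_j'$ within $\delta$ of $\zeta_j$ for $j<k$, and $\xi_1,\dots,\xi_{2n+1}$ within $\delta$ of $\xi$. Disintegrate $\mu_N$ over the span $W$ of the $\zeta'_j$. For almost every $y$, the conditional measure $\mu_y$ has zero projection onto each $W+\R\xi_j$.

Let $\max_j|y_j|<\delta$, and let $\nu_y$ be $\mu_y|_U$ read in the coordinate $s$. The part of $\mu_y$ in $H(\xi_j,\eta)$ is carried by $U$, hence by the image under $\gamma_a$ of $\{f_{a,\xi_j}>-\eta\}$. By Lemma \ref{lem:basic}, $\sigma_{a,\xi_j}$ changes the sign of $\nu_y$ on this interval. Lemma \ref{lem:key} then gives $\nu_y=0$ on $(-\delta,\delta)$. Integrating in $y$, we find that $\mu_N$ vanishes on $U\cap B(p,\delta)$. \qed

\subsection{The hypotheses}\label{sec:sharp}

\begin{example}[Dimension]
Let $\Gamma$ be a $k$-dimensional disc centered at $0$, and let $V_1,\dots,V_N$ have dimension less than $k$. Pick short vectors $w_j\ne0$, parallel to $\Gamma$ and orthogonal to $V_j$. The convolution of the measures $\delta_0-\delta_{w_j}$ is non-zero, is supported in $\Gamma$, and has zero projection onto every $V_j$.
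\end{example}

\begin{example}[Arithmetic]
Take finitely many lines whose angles with the horizontal axis lie in $\frac\pi q\Z$. The Fourier transform of the measure $\sin(qs)\dd s$ on the unit circle vanishes on all of them \cite{Le,Sj1}. So density of $\Xi$ is not enough.
\end{example}

\begin{example}[Smoothness and number of lines]
For $m\ge1$, stack $m+1$ horizontal segments of length $2^{-m}$, with vertical spacing $h_m=2^{-m}m^{-2}$. Translates of all these stacks can be joined into a simple rectifiable arc $\Gamma$, smooth except at one endpoint.

Consider finitely many projections, with fibres directed by $(1,0)$ or by $w_j=(t_j,1)$, $j\le N$. Take $m\ge N$ with $m^2>4\sum|t_j|$. Let $g\ne0$ be a density of mean zero on the middle half of the lowest segment of the $m$-th stack. The convolution of $g$ with all the $\delta_0-\delta_{h_mw_j}$ is a non-zero absolutely continuous measure on $\Gamma$, and all the given projections annihilate it. So $\Gamma$ forms a HUP with no finite set of lines through the origin.

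Similarly, fix $N$ and take a smooth arc containing copies of one stack in $N+1$ equally spaced orientations. For any $N$ projections, one orientation makes an angle at least $\pi/(2N+2)$ with all the fibres. If $m$ is large in terms of $N$, this arc therefore forms a HUP with no set of $N$ lines through the origin.
\end{example}

\section{Random hyperplanes and rotation numbers}\label{sec:random}

We now prove part (\ref{m2}) of the Main Theorem. For $n=2$ it follows from part (\ref{m1}), since independent uniform points of the disc are almost surely generic and dense. Let $n\ge3$ and write $H_j=v_j^\perp$. We use two classical facts about an orientation preserving homeomorphism of the circle \cite[Chapter 11]{KH}. If it has no periodic point, it has exactly one invariant probability measure. If it has one, every finite invariant measure is carried by the periodic points.

\subsection{Periodic points}

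Let $\Sigma$ be the graph $x_n=\psi(x')$ of a $\cc^2$ function on $\R^{n-1}$ with $D^2\psi\ge c\,\mathrm{Id}$, $c>0$. For $x\in\Sigma$ and a non-vertical unit vector $v$, let $\sigma_v(x)=x+sv$ be the other point of $\Sigma$ on $x+\R v$, with $s=0$ at a tangency. With $g(x)=\psi(x')-x_n$, the number $s$ is the unique root of
$$
\int_0^1\partial_vg(x+\lambda sv)\dd\lambda=0.
$$
The left side has a positive derivative in $s$, so $\sigma_v(x)$ is $\cc^1$ in $(x,v)$.

Let $v,w$ span a plane $\Pi$ that contains no vertical line. The non-empty sections of $\Sigma$ parallel to $\Pi$ are points or closed strictly convex curves. On each such curve $\sigma_v$ and $\sigma_w$ reverse the orientation. Put
$$
\Per(v,w)=\{x\in\Sigma:\ \sigma_wx\ne x\text{ and }(\sigma_w\sigma_v)^qx=x\text{ for some }q\ge1\}.
$$

\begin{lemma}\label{lem:per}
For almost every choice of $n$ pairs $(v,w)$, the $n$ sets $\Per(v,w)$ have no common point.
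\end{lemma}

\begin{proof}
Fix $v$ and $\Pi$, let $\theta\in(0,\pi)$ be the angle from $v$ to $w$ in $\Pi$, and put $\Phi_\theta=\sigma_w\sigma_v$. As $\theta$ increases, $\sigma_wx$ moves in the positive direction along the section through $x$. Its speed is non-zero if $\sigma_wx\ne x$.

Let $x\in\Per(v,w)$ have period $q$. By the chain rule, $\partial_\theta\Phi_\theta^q(x)$ is a sum of $q$ non-negative multiples of the oriented tangent, because $\Phi_\theta$ preserves the orientation. The term coming from the last application of $\sigma_w$ is non-zero. So $\partial_\theta\Phi_\theta^q(x)\ne0$. By the implicit function theorem, the set $\{(x,\theta):x\in\Per(v,w)\}$ is covered by countably many graphs $\theta=\Theta(x)$ of $\cc^1$ functions on open subsets of $\Sigma$.

Now fix $v$ and $\Pi$ for each of the $n$ pairs. The angles $(\theta_1,\dots,\theta_n)$ for which a common point exists lie in countably many $\cc^1$ images of open subsets of $\Sigma$. Since $\dim\Sigma=n-1$, they form a null set. The set of exceptional choices is $\sigma$-compact, and Fubini's theorem applies.
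\end{proof}

\subsection{Proof of part (\ref{m2}) of the Main Theorem}

Each point of $M$ with definite second fundamental form has a neighborhood $U$ in $M$ that is also an open subset of a graph $\Sigma$ as above, in suitable coordinates. To see this, cut off the remainder in the second order Taylor expansion. Fix countably many pairs $(U,\Sigma)$ covering all these points. Almost surely, the pairs $(v_{2j-1},v_{2j})$ are dense among pairs of unit vectors, and any $n$ of them satisfy the conclusion of Lemma \ref{lem:per} for each of these $\Sigma$. Fix such a sequence.

Suppose that for every $N$ there is $\mu_N\ne0$ on $\Gamma$ with $\widehat{\mu_N}=0$ on $H_1\cup\dots\cup H_N$. Apply Lemma \ref{lem:loc} to the supports. Once more we show that $\mu_N$ vanishes in a fixed neighborhood of $p$ for large $N$.

If $p$ is a regular point, there is a unit vector $v\perp\xi$ that is not tangent to $M$ at $p$. Take $v_j$ close to $v$ and let $\xi'=\pi_{H_j}\xi$. The first case of the previous proof applies with $V=H_j$.

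Otherwise $p$ belongs to one of the sets $U\subset\Sigma$. For small $\eta$ and $|\xi'-\xi|<\eta$, Lemma \ref{lem:loc}(ii) holds for $U$. By strong convexity, the cap $C=\Sigma\cap H(\xi',\eta)$ is also contained in $U$. Choose $n$ of our pairs close to an orthonormal pair in $T_pM$. Let $(v,w)$ be one of them, and let $\xi'$ be the projection of $\xi$ onto $W=v^\perp\cap w^\perp$. We may assume that $|\xi'-\xi|<\eta$.

For large $N$, the restriction of $\mu_N$ to $H(\xi',\eta)$ is carried by $C$, which is a union of whole sections parallel to $\mathrm{span}(v,w)$. Disintegrate it over $W$. By Lemma \ref{lem:basic}, almost every conditional measure $\nu$ changes sign under $\sigma_v$ and under $\sigma_w$. In particular it gives no mass to the fixed points of $\sigma_w$. Its positive and negative parts have equal mass, are mutually singular, and are invariant under $\sigma_w\sigma_v$. If the section has no periodic point, unique ergodicity forces $\nu=0$. In all cases $\nu$ is carried by $\Per(v,w)$.

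Thus $\mu_N|_{B(p,\eta)}$ is carried by each of $n$ sets with empty intersection, and it is zero. \qed

\section{Heisenberg Uniqueness Pairs and algebraic hypersurfaces}\label{sec:alg}

An unbounded support may have no exposed point, so a different method is needed. If $\widehat\mu$ were analytic, we could examine its first non-zero homogeneous term, as is done for the Goursat problem and for nodal sets \cite{ER,FGJ}. The main task is to prove that vanishing on enough rays forces $\widehat\mu$ to have a convergent expansion. For this we use the Mellin transform, as in Kondrat'ev's theory of corner singularities \cite{Ko}.

\subsection{Sectors and admissible rays}

Until Section \ref{sec:end}, $n=2$ and $P_d$ has no repeated factor. Let $\R\omega_1,\dots,\R\omega_r$, $0\le r\le d$, be the real lines on which $P_d$ vanishes. A \emph{sector} is a component of the complement of the characteristic lines $\omega_m^\perp$. If $r=0$, we take as sectors two opposite open half-planes. There are $\max(r,1)\le d$ pairs of opposite sectors.

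Fix a sector $\Omega$. After a rotation, $\Omega=\{(s,st):s>0,\ t\in J\}$ for an open interval $J$. For $z\in\C$, define an ordinary differential operator $L_z$ by
$$
P_d(\partial)\bigl[\xi_1^z\,c(\xi_2/\xi_1)\bigr]=\xi_1^{z-d}(L_zc)(\xi_2/\xi_1).
$$
It has order $d$ and its coefficients are polynomials in $(z,t)$. Its leading coefficient $P_d(-t,1)$ does not vanish on $J$. We call points $t_1,\dots,t_{d+1}\in J$ \emph{admissible} if they are distinct and, for every $z\in\C$, no non-zero solution of $L_zc=0$ vanishes at all of them. This condition involves only $P_d$.

\begin{lemma}\label{lem:adm}
Almost every $(t_1,\dots,t_{d+1})\in J^{d+1}$ is admissible.
\end{lemma}

\begin{proof}
The equation $L_zc=0$ has a basis of solutions $c_k(z,t)$, $1\le k\le d$, entire in $z$ and analytic in $t\in J$. Let $\rho_m(z)$ be the rank of the matrix $(c_k(z,t_j))_{k\le d,\,j\le m}$. If $\rho_m(z)<d$, some non-zero solution vanishes at $t_1,\dots,t_m$. Any $t_{m+1}$ outside its countable zero set increases the rank.

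Let $m\le d$, and suppose that $\rho_m\ge m-1$ everywhere and that $\rho_m=m$ outside a countable set $E$. This is true for $m=0$. All but countably many $t_{m+1}$ increase the rank at every $z\in E$ and, if $m<d$, at one given point outside $E$. Then $\rho_{m+1}\ge m$ everywhere. If $m<d$, a minor of order $m+1$ is a non-zero entire function, so the induction continues. We end with $\rho_{d+1}=d$ everywhere. The non-admissible set is $\sigma$-compact, and Fubini's theorem finishes the proof.
\end{proof}

\begin{theorem}\label{th:sector}
Let $t_1<\dots<t_{d+1}$ be admissible and let $\mu$ be a finite measure on $\{P=0\}$. If $\widehat\mu(s,st_j)=0$ for all $s>0$ and all $j$, then $\widehat\mu=0$ on $\Omega$.
\end{theorem}

We first normalize the $\omega_m$. Choose their signs so that $a_m(t)=\scal{\omega_m,(1,t)}$ is positive on $J$. These affine functions are pairwise non-proportional. Number them so that each $a_{m+1}/a_m$ is increasing. Then rescale them so that $a_m=a_{m+1}$ at some point of $(t_m,t_{m+1})$. This gives
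\begin{equation}\label{eq:dom}
a_m(t_j)<a_j(t_j)\qquad\text{for }m\ne j,\quad 1\le m,j\le r.
\end{equation}

\subsection{The branches at infinity}

\begin{lemma}\label{lem:rep}
There are bounded continuous functions $f_1,\dots,f_r$ on $\R$ and entire functions $E$, $B_m$, $K_m$ such that
\begin{equation}\label{eq:rep}
\widehat\mu(\xi)=E(\xi)+\sum_{m=1}^r\Bigl[B_m(\xi)f_m(\scal{\omega_m,\xi})+\int_0^1K_m(\xi,\lambda)f_m(\lambda\scal{\omega_m,\xi})\dd\lambda\Bigr].
\end{equation}
Moreover $B_m$ has no zero, $B_m(0)=1$ and $K_m(0,\lambda)=0$.
\end{lemma}

\begin{proof}
The real zeros of $P_d$ are simple, so the implicit function theorem applies at infinity. Outside a bounded set, $\{P=0\}$ consists of $r$ disjoint curves
$$
\rho\mapsto\rho\,\omega_m+\beta_m(1/\rho),\qquad|\rho|>R,
$$
with $\beta_m(w)$ holomorphic near $\{|w|\le2/R\}$. The bounded part contributes an entire function to $\widehat\mu$.

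Let $\mu_m$ be the part of $\mu$ on the $m$-th curve, in the coordinate $\rho$, and put $f_m=\widehat{\mu_m}$. Expand $e^{-i\scal{\beta_m(w),\xi}}=\sum_kb_k(\xi)w^k$. The $b_k$ are entire and $|b_k(\xi)|\le e^{C|\xi|}(R/2)^k$ on $\C^2$. Put $B_m=b_0=e^{-i\scal{\beta_m(0),\xi}}$. For $k\ge1$ and $x=\scal{\omega_m,\xi}$, Taylor's formula gives
$$
\rho^{-k}e^{-i\rho x}=\sum_{l<k}\rho^{l-k}\frac{(-ix)^l}{l!}+\frac{(-ix)^k}{(k-1)!}\int_0^1(1-\lambda)^{k-1}e^{-i\lambda\rho x}\dd\lambda.
$$
The first sum is bounded by $R^{-k}e^{R|x|}$ for $x\in\C$. Multiply by $b_k(\xi)$, integrate against $\mu_m$ and sum over $k$. The first terms add up to an entire function, and the second ones give $K_m$.
\end{proof}

\subsection{An asymptotic expansion}

Let $\pp$ be the linear span of the functions $s^k\log^ls$, $k,l\in\N$. Let $X_\alpha$ be the space of continuous functions $f$ on $(0,\infty)$ with $\int_0^1|f(s)|^2s^{-2\alpha-1}\dd s<\infty$. Note that
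\begin{equation}\label{eq:dil}
\|f(\lambda\,\cdot)\|\le\lambda^\alpha\|f\|\qquad(0<\lambda\le1)
\end{equation}
for the norm of $L^2((0,s_0),s^{-2\alpha-1}\dd s)$, whatever $s_0>0$.

\begin{lemma}\label{lem:asym}
Under the hypotheses of Theorem \ref{th:sector}, $f_m\in\pp+X_\alpha$ for all $m$ and $\alpha$.
\end{lemma}

\begin{proof}
This holds for $\alpha=-1/2$. We assume it for some $\alpha\ge-1/2$ and prove it for $\alpha+1/2$.

Write \eqref{eq:rep} on the $j$-th ray. There $B_m-1$ and $K_m$ are $O(s)$. Taylor expansion, \eqref{eq:dil} and Minkowski's inequality give
\begin{equation}\label{eq:gain}
\sum_mf_m\bigl(a_m(t_j)s\bigr)\in\pp+X_{\alpha+1},\qquad1\le j\le d+1.
\end{equation}
For $\Re z<0$ put $F_m(z)=\int_0^1f_m(s)s^{-z-1}\dd s$. For $f=s^k\log^ls$ this transform equals $-l!\,(z-k)^{-l-1}$. By \eqref{eq:gain} and Plancherel's theorem, the functions
$$
G_j(z)=\sum_ma_m(t_j)^zF_m(z)
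$$
extend meromorphically to $\Re z<\alpha+1$, with poles only in $\N$. They are square integrable, for area measure, on the set
$$
\{-5/4\le\Re z\le\alpha+3/4,\ |\Im z|\ge3/4\}.
$$

The matrix $A(z)=(a_m(t_j)^z)_{j,m}$ is injective for $z\notin\N$. Indeed, let $A(z)c=0$. The function $h(\xi)=\sum_mc_m\scal{\omega_m,\xi}^z$ is homogeneous, solves $P_d(\partial)h=0$ in $\Omega$ and vanishes on the rays. By admissibility $h=0$. Differentiating in the directions orthogonal to all the $\omega_{m'}$, $m'\ne m$, gives $c_m=0$. By Cramer's rule, the $F_m$ therefore extend meromorphically to $\Re z<\alpha+1$, with poles only in $\N$.

To estimate them we use a standard minimum modulus argument. Let $\Delta\not\equiv0$ be a minor of $A$ of order $r$. Then $\Delta F_m$ is a combination of the $G_j$ with coefficients bounded in vertical strips. The function $\Delta$ is a finite sum of exponentials $e^{\lambda z}$ with $\lambda$ real. So its translates $\Delta(z_0+\cdot)$, $-1\le\Re z_0\le\alpha+1/2$, lie in a compact set of non-zero entire functions. Hence there is $c>0$ such that each such $z_0$ is the center of a circle of radius at most $1/8$ on which $|\Delta|\ge c$. For $|\Im z_0|\ge1$, the maximum principle and the mean value inequality give
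$$
|F_m(z_0)|^2\le C\int_{|z-z_0|<1/4}|\Delta(z)F_m(z)|^2\dd x\dd y .
$$

Choose $p_m\in\pp$ whose transform has the same principal parts as $F_m$ in $\Re z<\alpha+1$. The transform of $f_m-p_m$ is holomorphic in this half-plane. By the last estimate, it is uniformly bounded in $L^2$ on the vertical lines with $-1\le\Re z\le\alpha+1/2$. The Paley--Wiener theorem for a strip gives $f_m-p_m\in X_{\alpha+1/2}$.
\end{proof}

\subsection{Convergence of the expansion}

\begin{lemma}\label{lem:conv}
Under the hypotheses of Theorem \ref{th:sector}, for every $s_0>0$, each $f_m$ coincides on $(0,s_0)$ with a polynomial in $\log s$ whose coefficients are holomorphic in $\{|s|<s_0\}$.
\end{lemma}

\begin{proof}
For $j\le r$, write \eqref{eq:rep} on the $j$-th ray, divide by $B_j$ and rescale $s$. We obtain $f=\phi+Tf$ for $f=(f_1,\dots,f_r)$, where
$$
(Tf)_j(s)=\sum_{m\ne j}b_{jm}(s)f_m(\lambda_{jm}s)+\sum_m\int_0^1k_{jm}(s,\lambda)f_m(\lambda\lambda_{jm}s)\dd\lambda .
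$$
Here $\phi$, $b_{jm}$ and $k_{jm}$ are entire, and $\lambda_{jm}=a_m(t_j)/a_j(t_j)$. By \eqref{eq:dom}, there is $\lambda_*<1$ with $\lambda_{jm}\le\lambda_*$ for $m\ne j$.

For an integer $\alpha\geq0$, consider the spaces
$$
X=L^2\bigl((0,s_0),s^{-2\alpha-1}\dd s\bigr)^r,\qquad Y=\bigl(s^\alpha H^\infty(|s|<s_0)\bigr)^r,
$$
the latter with the norm $\sup|s^{-\alpha}f|$. Both satisfy \eqref{eq:dil}. On both, therefore, $\|T\|\le C(\lambda_*^\alpha+(\alpha+1)^{-1})$ with $C$ independent of $\alpha$. Fix $\alpha$ so large that this is less than $1$.

By Lemma \ref{lem:asym}, $f=p+g$ with $p\in\pp^r$ and $g\in X$. Then $(1-T)g=\phi+Tp-p$. The right side is a polynomial in $\log s$, of some degree $L$, with entire coefficients. It belongs to $X$, so these coefficients vanish at $0$ to order greater than $\alpha$. It thus belongs to $Y_L=\bigoplus_{l\le L}Y\log^ls$.

On $Y_L$, the operator $T$ is bounded and triangular, with diagonal entries $T|_Y$. Its spectral radius is therefore less than $1$. The series $g=\sum_kT^k(\phi+Tp-p)$, which converges in $X$, also converges in $Y_L$.
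\end{proof}

\subsection{End of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:sector}]
Suppose that $\widehat\mu\not\equiv0$ on $\Omega$. Choose $s_1>0$ and a compact interval $J'\subset J$ containing the $t_j$ such that $\widehat\mu(s,st)\not\equiv0$ on $(0,s_1)\times J'$. By \eqref{eq:rep} and Lemma \ref{lem:conv} with $s_0$ large, we have on this set
$$
\widehat\mu(s,st)=\sum_{l\le L}\ \sum_{k\ge0}c_{k,l}(t)\,s^k\log^ls .
$$
Each inner sum is holomorphic in $(s,t)$ near $\{|s|\le s_1\}\times J'$. When $r=0$ this is immediate, since $\widehat\mu$ is entire. Among the non-zero $c_{k,l}$, take $k$ minimal and then $l$ maximal.

We have $\partial_{\xi_1}=\partial_s-(t/s)\partial_t$ and $\partial_{\xi_2}=s^{-1}\partial_t$. Each derivative lowers the power of $s$ by one and does not raise that of $\log s$. The coefficient of $s^{k-d}\log^ls$ in $P(i\partial)\widehat\mu=0$ is thus $i^dL_kc_{k,l}$. So $L_kc_{k,l}=0$ on $J'$, and $c_{k,l}$ extends to a solution on $J$. The hypothesis gives $c_{k,l}(t_j)=0$ for all $j$. This contradicts admissibility.
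\end{proof}

\begin{proof}[Proof of the Algebraic Theorem]
Let first $n=2$. In one sector of each opposite pair, choose $d+1$ admissible rays by Lemma \ref{lem:adm}. Let $\Lambda$ be the union of the lines that carry them. There are at most $d(d+1)$ such lines. If $\mu$ is real and $\widehat\mu=0$ on $\Lambda$, then Theorem \ref{th:sector} and the identity $\widehat\mu(-\xi)=\overline{\widehat\mu(\xi)}$ show that $\widehat\mu=0$ on a dense set. So $\mu=0$.

Now let $n\ge3$ and choose $v$ with $P_d(v)\ne0$. Since $P_d$ has no repeated factor, the discriminant of $t\mapsto P_d(w+tv)$ is a non-zero polynomial in $w$. So there is a plane $\Pi$ on which $P_d$ restricts to a non-zero form without repeated factor. Let $\ell_j\subset\Pi$ be the lines just constructed for this form. Put $W=\Pi^\perp$ and $\Lambda=\bigcup_j(W+\ell_j)$.

Let $\mu$ be supported in $\{P=0\}$ with $\widehat\mu=0$ on $\Lambda$, and disintegrate it over $W$. Translated to $\Pi$, almost every $\mu_y$ is supported in the curve $\{P(y+\cdot)=0\}$ and has zero projection onto each $\ell_j$. All these curves have the same principal part $P_d|_\Pi$. So $\mu_y=0$ for almost every $y$, and $\mu=0$.
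\end{proof}

\subsection{One sector is not enough}\label{sec:cubic}

We end with a cubic for which the conclusion of Theorem \ref{th:sector} does not extend beyond the sector. Let $P(x,y)=y(y^2-x^2-1)$, so that $P_3=y(y-x)(y+x)$. For $\varphi$ uniform on $[0,2\pi)$, consider the random points
$$
X_1=(\tan\varphi,0),\qquad X_2=(\tan\varphi,1/\cos\varphi).
$$
Both lie on $\{P=0\}$, and their laws are distinct and absolutely continuous with respect to arc length.

Let $|t|<1$. Then $\scal{X_2,(1,t)}=(\sin\varphi+t)/\cos\varphi$ is the slope of the line joining $(0,-t)$ to $(\cos\varphi,\sin\varphi)$. Two lines meeting at an angle $\theta$ inside the unit disc intercept opposite arcs of total length $2\theta$. So the direction of our line is uniformly distributed, and its slope has the same law as $\tan\varphi=\scal{X_1,(1,t)}$.

The two laws therefore have the same projection onto every line of slope $t\in(-1,1)$. For each $N$, an open set of $N$-tuples of lines fails to form a HUP with this cubic, although twelve suitably chosen lines do form a strong HUP with it.

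\end{document}
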